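\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\arraystretch}{1.35}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

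\title[Braidings on real Tambara-Yamagami categories]{A Short Classification of Braidings on Real Tambara-Yamagami Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green, Jiang and Sanford classified braidings on Tambara-Yamagami categories over the reals by a case by case analysis. We give one short argument for the split, complex and quaternionic cases together. It uses four hexagon equations, and it separates equivalence classes by a trace, with no need to classify monoidal functors. It also corrects one count: when the non-invertible object is complex and conjugately self dual, there are two classes of braidings rather than four.
\end{abstract}
\maketitle

\section{Introduction}

A Tambara-Yamagami (TY) category is a fusion category whose simple objects are the elements of a group $G$ and one further object $m$, with $m\ot m$ a sum of elements of $G$. The split ones were classified in \cite{TY}. Their braidings were found by Siehler \cite{Sie}, and were studied further by Galindo \cite{Gal} and Schopieray \cite{Sch}. Over $\R$ the algebra $\End(m)$ can also be $\CC$ or $\HH$. Plavnik, Sanford and Sconce \cite{PSS} classified these non-split categories, and Green, Jiang and Sanford \cite{GJS} determined their braidings.

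The proof in \cite{GJS}, which is the only one we know, treats $\R$, $\HH$ and $\CC$ in turn. Each time it reduces a system of sixteen hexagon equations, and then lets a list of all monoidal autoequivalences act on the solutions. Deriving the hardest equation takes an appendix of graphical calculus and computations in $\CC\ot_\R\CC$.

We keep the braiding coefficients of \cite{Sie,GJS}, and avoid most of this work by three observations.
\begin{enumerate}
\item Only four hexagons have to be computed. The fusion rules and reversal of the braiding account for the other twelve.
\item The hexagon on three copies of $m$ can be read off from a few matrix entries, by one calculation for all division algebras. The algebra contributes the trace of an anti-involution, as a weight in a Gauss sum.
\item Over $\R$, the trace of the braiding of $m$ with itself is a complete invariant. So we have to construct some equivalences, but never to list them all.
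\end{enumerate}
From the literature on TY categories we use only the monoidal classification in \cite{TY,PSS}, which is also the starting point of \cite{GJS}.

\subsection{Results}

A real TY category with $\End(\one)=\R$ depends on a pairing $\chi$ on $G$ and a real number $\tau$, whose sign we denote by $\varepsilon$. The pairing is nondegenerate on a subgroup $A$, which is all of $G$ unless $\End(m)=\CC$. In that case $G=A\rtimes\Z/2\Z$ is generalized dihedral, and there is a further parameter $g\in\mathrm{Gal}(\CC/\R)$. As in \cite{GJS}, cases are named after the pair $\End(\one)/\End(m)$.

Theorem \ref{thm:param} identifies the braidings with pairs $(\sigma,s)$, where $\sigma$ is a quadratic form with coboundary $\chi$, and $s\in\End(m)$ is a square root of a weighted Gauss sum of $\sigma$. The scalar $s$ is called $\sigma_3(1)$ in \cite{GJS}. Up to equivalence, the answer is as follows.

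\begin{theorem}\label{thm:main}
Let $\cC$ be a TY category over $\R$ with $\End(\one)=\R$.
\begin{enumerate}
\item[(i)] If $\cC$ has a braiding, then $G$ is an elementary abelian $2$-group and $\chi(x,x)=1$ for all $x\in A$, so that $(A,\chi)$ is a sum of hyperbolic planes. If $g$ is conjugation, then $\chi(x,x)=1$ for all $x\in G$.
\item[(ii)] Under these conditions, the braidings on $\cC$ and the number of their equivalence classes are given by Table \ref{tab:real}. The braidings $(\sigma,s)$ and $(\sigma',s')$ are equivalent if and only if $s'=s$ or $s'=\bar s$.
\item[(iii)] A braiding is symmetric if and only if $s=\pm1$. It is nondegenerate if and only if $s=\pm i$ and $A=1$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Braidings $(\sigma,s)$ over $\R$. Here $\sgn\sigma$ is the sign of $\sum_{a\in A}\sigma(a)$, and $w$ is the element of $G\setminus A$ orthogonal to $A$.}\label{tab:real}
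\begin{tabular}{|c|c|c|c|c|}\hline
Case & Split real & $\R/\CC$, $g=\id$ & $\R/\CC$, $g=\bar{\cdot}$ & $\R/\HH$\\\hline
Range of $s$ & $\pm1$ & $\pm1,\pm i$ & $\pm1$ & $\pm1$\\\hline
Required value of $s^2$ & $\varepsilon\sgn\sigma$ & $\varepsilon\sgn\sigma$ & $\varepsilon\,\sigma(w)\sgn\sigma$ & $-\varepsilon\sgn\sigma$\\\hline
Classes, $A\neq1$ & 2 & 3 & 2 & 2\\\hline
Classes, $A=1$, $\tau>0$ & 2 & 2 & 2 & 0\\\hline
Classes, $A=1$, $\tau<0$ & 0 & 1 & 2 & 2\\\hline
\end{tabular}
\end{table}

The same argument counts the braidings on split complex TY categories (Theorem \ref{thm:complex}). The remaining family, in which $m$ is Galois nontrivial, has no braidings (Section \ref{sec:galois}).

Our statements differ from those of \cite{GJS} in three places. The substantial one is the case $g=\bar{\cdot}$, $A\neq1$, where \cite[Table 1]{GJS} has four classes, distinguished by $s$ and $\sgn\sigma$. That count is incorrect: Lemma \ref{lem:rescale} gives an equivalence that changes $\sgn\sigma$. Remark \ref{rem:error} locates the discrepancy, and Example \ref{ex:pauli} confirms it by group theory. The other two concern \cite[Table 3]{GJS}. The braidings with $g=\id$ and $\sgn\sigma=\varepsilon$ are symmetric, and the split complex braidings with $|A|=2$ are nondegenerate.

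We fix the monoidal category throughout. Whether $\tau$ is an invariant of that category is settled in \cite{TY,PSS}: it is, except when $g=\bar{\cdot}$. We do not discuss the supplementary results of \cite{GJS} on twists and autoequivalence groups.

\section{Background}

Our general reference is \cite{EGNO}. We suppress associators, as the coherence theorem allows, and write $1$ for identity morphisms. For a natural isomorphism $c_{X,Y}\colon X\ot Y\to Y\ot X$, let $H(X;Y,Z)$ denote the hexagon
\[
c_{X,Y\ot Z}=(1\ot c_{X,Z})(c_{X,Y}\ot1).
\]
Put $c^{\rev}_{X,Y}=c_{Y,X}^{-1}$. The second hexagon axiom for $c$ is the inverse of the first one for $c^\rev$. Thus, as in \cite{JS}, $c$ is a braiding if and only if $c$ and $c^\rev$ both satisfy every $H(X;Y,Z)$.

Until Section \ref{sec:galois}, the base field is $\K=\End(\one)$ and all functors are $\K$-linear. The algebra $D=\End(m)$ carries an anti-involution $*$, and there are four cases.
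\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Case & $\K$ & $D$ & $*$ & $G$\\\hline
Split real & $\R$ & $\R$ & $\id$ & $A$\\\hline
Split complex & $\CC$ & $\CC$ & $\id$ & $A$\\\hline
Real/quaternionic & $\R$ & $\HH$ & conjugation & $A$\\\hline
Real/complex & $\R$ & $\CC$ & $g$ & $A\rtimes\Z/2\Z$\\\hline
\end{tabular}
\end{center}
Here $A$ is a finite abelian group, on which $\Z/2\Z$ acts by inversion. For $x\in A$ put $|x|=0$ and $\lambda^x=\lambda$. For $x\in G\setminus A$ put $|x|=1$ and $\lambda^x=\bar\lambda$. These operations and $*$ are commuting involutions of $D$, and we abbreviate $(\lambda^*)^x$ to $\lambda^{*x}$.

Let $S$ be the standard $\K$-basis $\{1\}$, $\{1,i\}$ or $\{1,i,j,k\}$ of $D$, and let $\langle\lambda\rangle\in\K$ be the coefficient of $1$ in $\lambda$. Since $u^{*x}=\pm u$ for $u\in S$, the trace of the $\K$-linear map $\lambda\mapsto\lambda^{*x}$ is
\begin{equation}\label{eq:t}
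t(x)=\sum_{u\in S}u^{*x}u^{-1}.
\end{equation}
It is $1$ in the split cases and $-2$ in the quaternionic case. In the real/complex case it is $2$ if $x$ acts on $\CC$ as $g$, and $0$ otherwise.

\begin{theorem}[{\cite[Theorem 3.2]{TY}, \cite[Theorems 5.4 and 6.10]{PSS}}]\label{thm:TY}
In each of the four cases, every TY category is equivalent to a category $\cC(\chi,\tau)$. Here $\tau^2|G|\dim_\K D=1$, and $\chi\colon G\times G\to Z(D)^\times$ is nondegenerate on $A$ and satisfies
\begin{gather*}
\chi(x,yz)=\chi(x,y)\chi(x,z)^y,\qquad \chi(xy,z)=\chi(x,z)^y\chi(y,z),\\
\chi(x,y)=\chi(y,x)^{*xy}.
\end{gather*}
In the real/complex case with $g=\id$, multiplying $\chi$ on $(G\setminus A)\times(G\setminus A)$ by a constant of modulus one gives an equivalent category.

In $\cC(\chi,\tau)$, each $x\in G$ occurs $\dim_\K D$ times in $m\ot m$. There are isomorphisms $\mu_{x,y}\colon x\ot y\to xy$, $l_x\colon x\ot m\to m$, $r_x\colon m\ot x\to m$ and morphisms $e_x\colon m\ot m\to x$, $e_x^\dagger\colon x\to m\ot m$, such that for $\lambda\in D$
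\begin{equation}\label{eq:V}
\begin{aligned}
\lambda\, l_x&=l_x(1\ot\lambda^x), &\qquad e_x(\lambda\ot1)&=e_x(1\ot\lambda^{*x}),\\
\lambda\, r_x&=r_x(\lambda^x\ot1), & e_x(\lambda\ot1)e_x^\dagger&=\langle\lambda\rangle.
\end{aligned}
\end{equation}
When $\chi$ is $\K$-valued, the associator is given by
\begin{align}
\mu_{x,yz}(1\ot\mu_{y,z})&=\mu_{xy,z}(\mu_{x,y}\ot1),\tag{A1}\label{A1}\\
l_x(1\ot l_y)&=l_{xy}(\mu_{x,y}\ot1),\tag{A2}\label{A2}\\
r_{xy}(1\ot\mu_{x,y})&=r_y(r_x\ot1),\tag{A3}\label{A3}\\
\mu_{x,y}(1\ot e_y)&=e_{xy}(l_x\ot1),\tag{A4}\label{A4}\\
e_{yx}(1\ot r_x)&=\mu_{y,x}(e_y\ot1),\tag{A5}\label{A5}\\
l_x(1\ot r_y)&=\chi(x,y)\,r_y(l_x\ot1),\tag{A6}\label{A6}\\
e_y(1\ot l_x)&=\chi(x,y)\,e_y(r_x\ot1),\tag{A7}\label{A7}\\
r_x(1\ot e_x)(e_y^\dagger\ot1)&=\tau\chi(x,y)^{-1}\,l_y.\tag{A8}\label{A8}
\end{align}
\end{theorem}

We call these morphisms \emph{vertices}. In \cite{PSS,GJS} they are written $[x,y]$, $[x,m]$, $[m,x]$, $[x]$, $[x]^\dagger$, and \eqref{A1}--\eqref{A8} are the associator formulas given there, composed with vertices. By counting dimensions, $e_x$ and $e_x^\dagger$ freely generate their Hom spaces under the action of $D$ on either copy of $m$. By \eqref{eq:V}, the bases $e_x(u^{-1}\ot1)$ and $(u\ot1)e_x^\dagger$, for $u\in S$, are dual. Hence
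\begin{equation}\label{eq:res}
1_{m\ot m}=\sum_{z\in G,\;u\in S}(u\ot1)\,e_z^\dagger e_z\,(u^{-1}\ot1).
\end{equation}

A braiding forces $G$ to be abelian. This lets us assume that $\chi$ is $\K$-valued, by the following normalization, which is also used in \cite[Section 6]{GJS}.

\begin{lemma}\label{lem:w}
In the real/complex case, suppose that $G$ is abelian. Then $G$ is an elementary abelian $2$-group, and there is a unique $w\in G\setminus A$ with $\chi(w,A)=1$. Up to equivalence, $\chi$ is a symmetric bicharacter with values $\pm1$, and $\chi(w,w)=1$ if $g=\id$.
\end{lemma}

\begin{proof}
Inversion is trivial on $A$, so $G$ is elementary abelian. For $a\in A$ we get $\chi(a,x)^2=\chi(a^2,x)=1$, hence $\chi(a,x)=\chi(x,a)=\pm1$. Nondegeneracy on $A$ now gives a unique $w$, and $\chi(aw,bw)=\chi(a,b)\chi(w,w)$ for $a,b\in A$. Finally $|\chi(w,w)|^2=\chi(w,w^2)=1$. If $g$ is conjugation, the symmetry condition makes $\chi(w,w)$ real. If $g=\id$, we can rescale it to $1$.
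\end{proof}

From now on $\cC=\cC(\chi,\tau)$, where $G$ is abelian and $\chi$ is a $\K$-valued symmetric bicharacter, normalized as in Lemma \ref{lem:w}.

\section{Quadratic forms and Gauss sums}

In this section $G$ is an elementary abelian $2$-group, so $\chi$ takes values $\pm1$. We call $\chi$ \emph{alternating} if $\chi(x,x)=1$ for all $x$.

\begin{definition}
A function $\sigma$ from $G$ (or from $A$) to $\K^\times$ is an \emph{admissible form} if $\sigma(xy)=\chi(x,y)\sigma(x)\sigma(y)$. We put $\sgn\sigma=|A|^{-1/2}\sum_{a\in A}\sigma(a)$.
\end{definition}

An admissible form has $\sigma(1)=1$ and $\sigma(x)^2=\chi(x,x)$. Conversely, any choice of square roots $\sigma(x_i)$ of $\chi(x_i,x_i)$ on a basis extends to the admissible form
\[
\sigma\Big(\prod_{i\in I}x_i\Big)=\prod_{i\in I}\sigma(x_i)\prod_{i,j\in I,\ i<j}\chi(x_i,x_j).
\]
So admissible forms always exist over $\CC$, and they exist over $\R$ exactly when $\chi$ is alternating. In the real/complex case, such a form on $G$ then amounts to a form on $A$ and an arbitrary sign $\sigma(w)$.

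The next lemma is the classical classification by the Arf and Brown invariants (see \cite{Dye,Wood}). We include the well-known proof by a transvection.

\begin{lemma}\label{lem:forms}
Let $\sigma$ be an admissible form on $A$. Then $|\sgn\sigma|=1$, and the values of $\sgn$ on all admissible forms are the numbers $\sgn\sigma/\sigma(b)$ with $b\in A$. Two admissible forms differ by an automorphism of $(A,\chi)$ if and only if they have the same $\sgn$.
\end{lemma}

\begin{proof}
First, $|A|\,|\sgn\sigma|^2=\sum_{a,b}\sigma(ab)/\sigma(b)=\sum_a\sigma(a)\sum_b\chi(a,b)=|A|$. The ratio of two admissible forms is a character. So they are the functions
\[
a\longmapsto\sigma(a)\chi(a,b)=\sigma(ab)/\sigma(b),\qquad b\in A,
\]
and this one has $\sgn$ equal to $\sgn\sigma/\sigma(b)$. If that equals $\sgn\sigma$, then $\sigma(b)=1$ and $\chi(b,b)=1$. Put $f(a)=a$ if $\chi(a,b)=1$, and $f(a)=ab$ otherwise. Then $f$ is an involutive automorphism with $\sigma(f(a))=\sigma(a)\chi(a,b)$. It preserves $\chi$, because both forms are admissible. The converse is clear.
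\end{proof}

If $A\ne1$, then $\sigma$ is not constant on $A$, so over $\R$ both signs occur. If $A=1$, then $\sgn\sigma=1$.

For an admissible form on $G$, define the \emph{weighted Gauss sum}
\begin{equation}\label{eq:Gamma}
\Gamma(\sigma)=\tau\sum_{x\in G}t(x)\sigma(x)=
\begin{cases}
\varepsilon\sgn\sigma&\text{split, or real/complex with }g=\id,\\
\varepsilon\,\sigma(w)\sgn\sigma&\text{real/complex with }g=\bar{\cdot}\,,\\
-\varepsilon\sgn\sigma&\text{real/quaternionic.}
\end{cases}
\end{equation}
The second equality holds because $\tau=\varepsilon|A|^{-1/2}$ in the split cases and $2\tau=\varepsilon|A|^{-1/2}$ in the others. In particular $|\Gamma(\sigma)|=1$, and so $\Gamma(1/\sigma)=\overline{\Gamma(\sigma)}=1/\Gamma(\sigma)$.

\section{Braidings on Tambara-Yamagami categories with split unit}

A natural isomorphism $c_{X,Y}$ has coefficients $\sigma_0(x,y)\in\K^\times$ and $\sigma_i(x)\in D^\times$ for $i=1,2,3$, defined by
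\begin{align*}
\mu_{y,x}\,c_{x,y}&=\sigma_0(x,y)\,\mu_{x,y}, & r_x\,c_{x,m}&=l_x(1\ot\sigma_1(x)),\\
l_x\,c_{m,x}&=r_x(\sigma_2(x)\ot1), & e_x\,c_{m,m}&=e_x(1\ot\sigma_3(x)).
\end{align*}
By \eqref{eq:V}, naturality of $c_{x,m}$ and $c_{m,x}$ says that $\sigma_1(x)$ and $\sigma_2(x)$ are central. Naturality of $c_{m,m}$ in its first variable says that
\begin{equation}\label{eq:cmm}
e_x(1\ot\lambda)\,c_{m,m}=e_x(1\ot\lambda^{*x}\sigma_3(x)),
\end{equation}
and naturality in the second then says that $\sigma_3(x)$ is central. Thus natural isomorphisms correspond to arbitrary choices of nonzero central coefficients. Those of $c^\rev$ are
\begin{equation}\label{eq:rev}
\sigma_0^\rev(x,y)=\frac1{\sigma_0(y,x)},\quad
\sigma_1^\rev=\frac1{\sigma_2},\quad
\sigma_2^\rev=\frac1{\sigma_1},\quad
\sigma_3^\rev(x)=\frac1{\sigma_3(x)^{*x}}.
\end{equation}
We also have
\begin{equation}\label{eq:cdagger}
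c_{m,m}\,e_x^\dagger=(\sigma_3(x)\ot1)\,e_x^\dagger,
\end{equation}
since composing either side with $e_x(\lambda\ot1)$ gives $\langle\lambda\sigma_3(x)\rangle$.

\subsection{The hexagon equations}

The failure of a hexagon satisfies a cocycle identity, a principle familiar from the theory of graded extensions \cite{DN}. For TY fusion rules this removes half of the hexagons.

\begin{lemma}\label{lem:half}
Fix $X$. If $H(X;m,m)$ holds, and $H(X;x,y)$ holds for all $x,y\in G$, then $H(X;Y,Z)$ holds for all $Y,Z$.
\end{lemma}

\begin{proof}
By naturality, hexagons are stable under isomorphisms and direct sums. So $H(X;x\ot m,m)$ and $H(X;x,m\ot m)$ hold. Write $c_Y$ for $c_{X,Y}$. Expanding $c_{x\ot m\ot m}$ in these two ways, and using $H(X;m,m)$, we get
\[
(1\ot1\ot c_m)(c_{x\ot m}\ot1)=(1\ot1\ot c_m)(1\ot c_m\ot1)(c_x\ot1\ot1).
\]
Cancel the first factor. Since tensoring with $m$ is faithful, $H(X;x,m)$ follows. Expanding $c_{m\ot m\ot x}$ gives $H(X;m,x)$ in the same way.
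\end{proof}

\begin{proposition}\label{prop:hex}
The natural isomorphism $c$ satisfies every $H(X;Y,Z)$ if and only if, for all $x,y,z\in G$,
\begin{align}
\sigma_0(x,yz)&=\sigma_0(x,y)\sigma_0(x,z),\tag{H1}\label{H1}\\
\sigma_0(x,y)&=\chi(x,xy)\,\sigma_1(x)^{*y}\sigma_1(x),\tag{H2}\label{H2}\\
\sigma_2(xy)&=\chi(x,y)\,\sigma_2(x)\sigma_2(y),\tag{H3}\label{H3}\\
\chi(x,y)^{-1}\sigma_3(x)^y\sigma_3(y)^x&=\tau\sum_{z\in G}t(xyz)\,\chi(xy,z)^{-1}\sigma_2(z)^z.\tag{H4}\label{H4}
\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:half} there are four hexagons to translate. We use naturality in the form $(v\ot1)c_{X,Y\ot Z}=c_{X,W}(1\ot v)$ for $v\colon Y\ot Z\to W$. By \eqref{A1}, the hexagon $H(x;y,z)$ is \eqref{H1}.

The hexagon $H(x;m,m)$ is natural in both copies of $m$, so it can be tested by composing with the maps $\mu_{y,x}(e_y\ot1)$. The left side gives $\sigma_0(x,y)\,e_{xy}(l_x\ot1)$, by \eqref{A4}. By \eqref{A5}, \eqref{A7} and \eqref{eq:V}, the right side gives
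\begin{align*}
e_{xy}(1\ot r_xc_{x,m})(c_{x,m}\ot1)
&=\chi(x,xy)\,e_{xy}\big(r_xc_{x,m}\ot\sigma_1(x)\big)\\
&=\chi(x,xy)\,e_{xy}\big(l_x\ot\sigma_1(x)^{*y}\sigma_1(x)\big).
\end{align*}
This is \eqref{H2}.

Compose $H(m;x,y)$ with the isomorphism \eqref{A2}. The left side gives $r_{xy}(\sigma_2(xy)\ot\mu_{x,y})$. By \eqref{A6} and \eqref{A3}, the right side gives
\[
l_x(1\ot r_y)(c_{m,x}\ot1)(\sigma_2(y)\ot1\ot1)=\chi(x,y)\,r_{xy}\big(\sigma_2(x)\sigma_2(y)\ot\mu_{x,y}\big).
\]
This is \eqref{H3}.

For $H(m;m,m)$, put $P_x=r_x(1\ot e_x)$ and $I_y=e_y^\dagger\ot1$. By \eqref{A8} and \eqref{eq:V},
\begin{equation}\label{eq:entry}
P_x(\lambda\ot1\ot\nu)I_y=\tau\chi(x,y)^{-1}\lambda^x\nu^y\,l_y\qquad(\lambda,\nu\in D).
\end{equation}
An endomorphism $\Phi$ of $m\ot m\ot m$ is determined by its entries $P_x(1\ot\nu\ot1)\,\Phi\,(1\ot\lambda\ot1)I_y$. If $\Phi$ is either side of the hexagon, naturality turns this entry into $\lambda^x(P_x\Phi I_y)(1\ot\nu)$. So it suffices to compare the maps $P_x\Phi I_y$. By \eqref{eq:cdagger} and \eqref{eq:entry}, the right side gives
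\[
P_x\big(\sigma_3(y)\ot1\ot\sigma_3(x)\big)I_y=\tau\chi(x,y)^{-1}\sigma_3(y)^x\sigma_3(x)^y\,l_y.
\]
On the left side, insert \eqref{eq:res} in the first two output factors and apply \eqref{eq:entry} twice:
\begin{align*}
P_x\,c_{m,m\ot m}\,I_y
&=\tau\sum_{z,u}\chi(x,z)^{-1}u^x\;l_z\,c_{m,z}\big(1\ot e_z(u^{-1}\ot1)\big)I_y\\
&=\tau\sum_{z,u}\chi(x,z)^{-1}u^x\;P_z\big(\sigma_2(z)\ot1\ot(u^{-1})^{*z}\big)I_y\\
&=\tau^2\sum_z\chi(xy,z)^{-1}\sigma_2(z)^z\Big(\sum_u u^x(u^{-1})^{*zy}\Big)l_y.
\end{align*}
Each term of the inner sum is the sign $u^{*xyz}u^{-1}$, so that sum is $t(xyz)$ by \eqref{eq:t}. This is \eqref{H4}.
\end{proof}

\subsection{Solving the hexagon equations}

\begin{theorem}\label{thm:param}
If $\cC$ has a braiding, then $G$ is an elementary abelian $2$-group. For such $G$, the braidings on $\cC$ are in bijection with the pairs $(\sigma,s)$ of an admissible form $\sigma\colon G\to\K^\times$ and an element $s\in Z(D)$ such that
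\[
s^*=s,\qquad s^2=\Gamma(\sigma).
\]
The coefficients of the braiding $(\sigma,s)$ are
\[
\sigma_0=\chi,\qquad\sigma_1=\sigma,\qquad\sigma_2(x)=\sigma(x)\,s/s^x,\qquad\sigma_3(x)=s/\sigma(x).
\]
\end{theorem}

\begin{proof}
We must solve \eqref{H1}--\eqref{H4} for $c$ and $c^\rev$ together.

\emph{The first three equations.} Suppose that they hold for both. Then $\sigma_0(x,1)=1$, so \eqref{H2} gives
\begin{equation}\label{eq:two}
\chi(x,x)\,\sigma_1(x)^*\sigma_1(x)=1,\qquad \sigma_0(x,y)=\chi(x,y)\big(\sigma_1(x)^y/\sigma_1(x)\big)^*.
\end{equation}
Hence $\sigma_0(x,a)=\chi(x,a)$ for $a\in A$. The same statement for $c^\rev$ reads $\sigma_0(a,x)=\chi(a,x)^{-1}$. Therefore
\[
\big(\sigma_1(a)^x/\sigma_1(a)\big)^*=\chi(a,x)^{-2}\qquad(a\in A,\ x\in G).
\]
Taking $x\in A$ shows that $\chi^2=1$ on $A$. By nondegeneracy and Lemma \ref{lem:w}, $G$ is elementary abelian and $\chi$ takes values $\pm1$. Taking $x$ arbitrary now shows that the central element $\sigma_1(a)$ is fixed by $G$, so it lies in $\K$.

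Equation \eqref{H3} for $c^\rev$ says that $\sigma_1(xy)=\chi(x,y)\sigma_1(x)\sigma_1(y)$. In the real/complex case we have $\chi(w,w)=1$, by normalization if $g=\id$ and by the first part of \eqref{eq:two} otherwise. So $\sigma_1(w)=\pm1$. In every case, then, $\sigma_1$ is a $\K$-valued admissible form. By reversal so is $\sigma_2$, and \eqref{eq:two} gives $\sigma_0=\chi$. Conversely, if $\sigma_0=\chi$ and $\sigma_1,\sigma_2$ are admissible, then \eqref{H1}--\eqref{H3} hold for $c$ and $c^\rev$, because $\sigma_1(x)^2=\sigma_2(x)^2=\chi(x,x)$.

\emph{The fourth equation.} As in \cite{Sie}, substitute $z=xyv$ in the sum. Since $\chi(xy,xyv)\sigma_2(xyv)=\sigma_2(v)/\sigma_2(xy)$, the right side of \eqref{H4} is $\Gamma(\sigma_2)/\sigma_2(xy)$. In terms of $p=\sigma_2\sigma_3$, the equation becomes
\[
p(x)^y\,p(y)^x=\Gamma(\sigma_2).
\]
Put $s=p(1)=\sigma_3(1)$. Taking $x=y=1$ gives $s^2=\Gamma(\sigma_2)\in\K$, and taking $y=1$ then gives $p(x)=s^2/s^x=s^x$. This $p$ solves the equation for all $x,y$. So \eqref{H4} is equivalent to
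\begin{equation}\label{eq:four}
s^2=\Gamma(\sigma_2),\qquad\sigma_3(x)=s^x/\sigma_2(x).
\end{equation}
Given \eqref{eq:four}, formula \eqref{eq:rev} yields $\sigma_3^\rev(x)=\sigma_2(x)/s^*$. So the same condition for $c^\rev$ is
\begin{equation}\label{eq:fourrev}
s^2=\Gamma(\sigma_1),\qquad\sigma_2(x)=\sigma_1(x)\,s/s^x.
\end{equation}
Now $t(x)\neq0$ implies $s^x=s^*$. Hence the last formula gives $\Gamma(\sigma_2)=\Gamma(\sigma_1)s/s^*$, and the two values of $s^2$ agree exactly when $s^*=s$. Thus \eqref{eq:four} and \eqref{eq:fourrev} together are the conditions and formulas in the statement. Finally, the $\sigma_2$ attached to any pair $(\sigma,s)$ is admissible, because $s^2\in\K^\times$ makes $x\mapsto s/s^x$ a character with values $\pm1$.
\end{proof}

An object is \emph{transparent} if its double braiding with every object is trivial. A braiding is \emph{nondegenerate} if $\one$ is the only transparent simple object.

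\begin{corollary}\label{cor:sym}
Let $\eta$ be the character $\eta(x)=\chi(x,x)s/s^x$ of $G$. The braiding $(\sigma,s)$ is symmetric if and only if $\eta=1$ and $s^2=1$. It is nondegenerate if and only if it is not symmetric and $\eta$ is injective.
\end{corollary}

\begin{proof}
The double braiding is $1$ on $x\ot y$, and $\sigma_1(x)\sigma_2(x)=\eta(x)$ on $x\ot m$. By \eqref{eq:cmm}, it is $\sigma_3(x)^{*x}\sigma_3(x)=s^2\eta(x)$ on the $x$-isotypic part of $m\ot m$. So the transparent simple objects are the elements of $\ker\eta$, together with $m$ when $\eta=1$ and $s^2=1$.
\end{proof}

\section{Classification of braidings over the reals}

We begin with the invariant, a trace in the spirit of the second Frobenius--Schur indicator. The first two lemmas also hold for $\K=\CC$.

\begin{lemma}\label{lem:trace}
Suppose that the braidings $(\sigma,s)$ and $(\sigma',s')$ on $\cC$ are equivalent. Then $s=s'$, unless $\K=\R$ and $s,s'\in\{\pm i\}$. In the split cases, also $\sigma=\sigma'\circ f$ for an automorphism $f$ of $A$.
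\end{lemma}

\begin{proof}
Let $T(x)$ be the trace of precomposition with $c_{m,m}$ on the $\K$-vector space $\Hom(m\ot m,x)$. A braided equivalence fixes $m$, acts on $G$ by an automorphism $f$, and intertwines these operators. So $T=T'\circ f$.

By \eqref{eq:cmm}, the operator is $\lambda\mapsto\lambda^{*x}s/\sigma(x)$ on $D$. If $s\in\K$, then
\[
T(x)=\frac{t(x)\,s}{\sigma(x)},\qquad\sum_{x\in G}T(x)=\frac{s\,\Gamma(1/\sigma)}{\tau}=\frac1{s\tau}.
\]
If $s\notin\K$, then $\K=\R$ and $s=\pm i$. The operator then interchanges the lines $\R$ and $\R i$, so $T=0$. Both claims follow.
\end{proof}

All the equivalences we need come from matching two systems of vertices.

\begin{lemma}\label{lem:match}
Let $\cC$ and $\cC'$ have the same $D$, $*$, $G$, $A$ and $\tau$. Suppose that they have vertices satisfying \eqref{eq:V} and \eqref{A1}--\eqref{A8} for $\chi$ and $\chi'$, and braidings given in these vertices by $(\sigma,s)$ and $(\sigma',s)$. If $\sigma=\sigma'\circ f$ for an automorphism $f$ of $G$ that preserves $A$, then $\cC$ and $\cC'$ are braided equivalent.
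\end{lemma}

\begin{proof}
Admissibility gives $\chi(x,y)=\chi'(f(x),f(y))$. Let $F$ act as $f$ on $G$, fix $m$, and be the identity on $D$. Choose its tensorator so that the images of $\mu_{x,y}$, $l_x$, $r_x$ and $e_x(\lambda\ot1)$ become the corresponding morphisms of $\cC'$. By \eqref{eq:V} this is natural, and it also matches the $e_x^\dagger$. The relations \eqref{A1}--\eqref{A7} and \eqref{eq:entry} determine all entries of the associators, so $F$ is monoidal. It is braided because the coefficients in Theorem \ref{thm:param} agree.
\end{proof}

In the real/complex case, new systems of vertices arise from square roots of characters.

\begin{lemma}\label{lem:rescale}
Let $(\sigma,s)$ be a braiding on a real/complex category, and let $\kappa\colon G\to\{\pm1\}$ be a character. The category has a second system of vertices, with the same $g$ and $\tau$, whose bicharacter is
\[
\tilde\chi(x,y)=\chi(x,y)\,\kappa(x)^{|y|}\kappa(y)^{|x|}.
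\]
In these vertices the braiding is $(\tilde\sigma,s)$, where $\tilde\sigma(x)=\sigma(x)$ if $x$ acts on $\CC$ as $g$, and $\tilde\sigma(x)=\kappa(x)\sigma(x)$ otherwise.
\end{lemma}

\begin{proof}
Define $\varphi_x\in\{1,i\}$ by $\varphi_x^2=\kappa(x)$, so that $\varphi_x^y=\kappa(x)^{|y|}\varphi_x$. The number $\theta_{x,y}=\varphi_x\varphi_y^x/\varphi_{xy}$ has square $1$, so it is real. We may therefore put
\begin{gather*}
\tilde\mu_{x,y}=\theta_{x,y}\,\mu_{x,y},\qquad\tilde l_x=\varphi_x\,l_x,\qquad\tilde r_x=\varphi_x^{*x}\,r_x,\\
\tilde e_x=e_x(\varphi_x^{-1}\ot1),\qquad\tilde e_x^\dagger=(\varphi_x\ot1)e_x^\dagger.
\end{gather*}
These satisfy \eqref{eq:V}. Both sides of \eqref{A1} are multiplied by $\varphi_x\varphi_y^x\varphi_z^{xy}/\varphi_{xyz}$. In the other relations, use \eqref{eq:V} to move all scalars to the outgoing $m$ if there is one, and to the first incoming $m$ otherwise. The two sides acquire the following factors.
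\[
\begin{array}{|c|c|c|}\hline
\text{Relation}&\text{Left side}&\text{Right side}\\\hline
\eqref{A2}&\varphi_x\varphi_y^x&\theta_{x,y}\,\varphi_{xy}\\
\eqref{A3}&\theta_{x,y}\,\varphi_{xy}^{*xy}&\varphi_x^{*xy}\varphi_y^{*y}\\
\eqref{A4}&\theta_{x,y}/\varphi_y&\varphi_x^x/\varphi_{xy}^x\\
\eqref{A5}&\varphi_x^y/\varphi_{xy}&\theta_{y,x}/\varphi_y\\\hline
\eqref{A6}&\varphi_x\varphi_y^{*xy}&\varphi_x^y\varphi_y^{*y}\\
\eqref{A7}&\varphi_x^{*y}/\varphi_y&\varphi_x^*/\varphi_y^x\\
\eqref{A8}&\varphi_x^{*x}\varphi_y^x/\varphi_x^{*xy}&\varphi_y\\\hline
\end{array}
\]
In the first four rows the factors agree, by the definition of $\theta$ and its reality. In the last three their ratio is the sign $\kappa(x)^{|y|}\kappa(y)^{|x|}$, which replaces $\chi$ by $\tilde\chi$. Finally $\tilde\sigma(x)=\sigma(x)\varphi_x^{*x}/\varphi_x$, and $s$ is unchanged because $\tilde e_1=e_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
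By Theorem \ref{thm:param}, a braiding requires $G$ to be elementary abelian and to carry a real admissible form. So $\chi$ is alternating, and $A$ has a symplectic basis. The normalization in Lemma \ref{lem:w} changed $\chi$ only off $A$, and only for $g=\id$. This proves (i). Conversely, the conditions in (i) make the normalized $\chi$ alternating on $G$. The first two rows of Table \ref{tab:real} are then Theorem \ref{thm:param} and \eqref{eq:Gamma}.

By Lemma \ref{lem:trace}, equivalent braidings have $s'\in\{s,\bar s\}$. For the converse, note first that when $D=\CC$ we may conjugate the identification $\End(m)=\CC$. This preserves all the relations, since $\chi$ and $\tau$ are real, and it turns $(\sigma,s)$ into $(\sigma,\bar s)$. By Lemma \ref{lem:match} we may therefore assume that $s=s'$, and hence that $\Gamma(\sigma)=\Gamma(\sigma')$.

\emph{Split real and real/quaternionic.} By \eqref{eq:Gamma}, $\sgn\sigma=\sgn\sigma'$. Apply Lemmas \ref{lem:forms} and \ref{lem:match}.

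\emph{Real/complex, $g=\id$.} Again $\sgn\sigma=\sgn\sigma'$. If $\sigma(w)\ne\sigma'(w)$, apply Lemma \ref{lem:rescale} with $\kappa(x)=(-1)^{|x|}$. This preserves $\chi$ and $\sigma|_A$, and it changes the sign of $\sigma(w)$. Now extend the automorphism from Lemma \ref{lem:forms} by $w\mapsto w$, and apply Lemma \ref{lem:match}.

\emph{Real/complex, $g=\bar{\cdot}$.} Apply Lemma \ref{lem:rescale} with $\kappa=\sigma'/\sigma$, so that $\tilde\sigma=\sigma'$ on $A$. Let $\tilde w$ be the element of $G\setminus A$ that is $\tilde\chi$-orthogonal to $A$. By Theorem \ref{thm:param} in the new vertices, $\Gamma(\tilde\sigma)=s^2=\Gamma(\sigma')$. So \eqref{eq:Gamma} gives $\tilde\sigma(\tilde w)=\sigma'(w)$. Hence $\tilde\sigma=\sigma'\circ f$, where $f$ fixes $A$ pointwise and sends $\tilde w$ to $w$. Apply Lemma \ref{lem:match}.

It remains to see which $s$ occur. When $g=\bar{\cdot}$, the free sign $\sigma(w)$ can always be chosen to make $\Gamma(\sigma)=1$. In the other cases $\Gamma(\sigma)$ depends only on $\sgn\sigma$, which takes both values if $A\neq1$ and only the value $1$ if $A=1$. The values $s=\pm1$ give two classes, and the values $s=\pm i$ give one. This completes the table and (ii).

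Part (iii) is Corollary \ref{cor:sym}, since $\eta=1$ for $s=\pm1$, and $\ker\eta=A$ for $s=\pm i$.
\end{proof}

\begin{remark}\label{rem:error}
The count of four classes for $g=\bar{\cdot}$ in \cite[Section 6.2]{GJS} rests on a list of representatives for the monoidal autoequivalences. Every functor on that list fixes $w$ and has trivial tensorator on $G\times G$. The equivalence constructed above has tensorator $\theta$ there, with $\theta_{a,w}/\theta_{w,a}=\kappa(a)$ for $a\in A$. This ratio is unchanged by monoidal natural isomorphisms. So our equivalence is missing from the list whenever $\kappa|_A\ne1$.
\end{remark}

\begin{example}\label{ex:pauli}
The list can be seen to be incomplete without Lemma \ref{lem:rescale}. Let $P$ be the Pauli group on $n$ qubits, of order $2^{2n+2}$ and with center $\langle i\rangle$. Then $\Rep_\R(P)$ is a real/complex TY category with $m=\CC^{2^n}$ and $g=\bar{\cdot}$. The set $G\setminus A$ consists of the characters $x$ with $x(i)=-1$. Their kernels are the extraspecial subgroups $E$ for which $P$ is the central product $E\circ\langle i\rangle$, and the two isomorphism types occur $2^{n-1}(2^n\pm1)$ times. Any isomorphism between two such subgroups extends to an automorphism of $P$. So for $n\geq2$, no element of $G\setminus A$ is fixed by all braided autoequivalences. The disappearance of the invariant $\sgn\sigma$ reflects the classical isomorphism $D_8\circ\Z/4\Z\cong Q_8\circ\Z/4\Z$.
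\end{example}

\section{Classification of braidings in the split complex case}

The description by orbits of quadratic forms in this case is due to Galindo \cite{Gal}. The counts appear in \cite{Sch} for rank at most two, and in \cite{GJS} in general.

\begin{theorem}\label{thm:complex}
A split complex TY category has a braiding if and only if $A\cong(\Z/2\Z)^n$ for some $n$. The number of braidings up to $\CC$-linear equivalence is as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\chi$&\multicolumn{2}{c|}{Alternating}&\multicolumn{3}{c|}{Not alternating}\\\hline
Rank&$n=0$&$n>0$&$n=1$&$n=2$&$n\geq3$\\\hline
Classes&2&4&4&6&8\\\hline
\end{tabular}
\end{center}
The scalar $s$ is a complete invariant. A braiding is symmetric if and only if $\chi$ is alternating and $\sgn\sigma=\varepsilon$, that is, if and only if $\sigma$ and $s$ are real. It is nondegenerate if and only if $n=1$, or $n=0$ and $\tau<0$.
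\end{theorem}

\begin{proof}
The first claim is Theorem \ref{thm:param}. Since $s^2=\varepsilon\sgn\sigma$, Lemmas \ref{lem:forms}, \ref{lem:trace} and \ref{lem:match} show that $s$ is a complete invariant. By Lemma \ref{lem:forms} it takes $2|\sigma(A)|$ values, where $\sigma$ is any one admissible form.

If $\chi$ is alternating, then $\sigma(A)$ is $\{1\}$ for $n=0$ and $\{\pm1\}$ otherwise. If not, then $A$ has an orthogonal basis $a_1,\dots,a_n$ with $\chi(a_j,a_j)=-1$, because a nondegenerate, nonalternating symmetric form over $\mathbb F_2$ is diagonalizable \cite{Alb}. The form with all $\sigma(a_j)=i$ takes the values $1,i,\dots,i^n$, so $|\sigma(A)|=\min(n+1,4)$. The last two claims follow from Corollary \ref{cor:sym}, with $\eta(x)=\chi(x,x)$.
\end{proof}

\section{Non-existence of braidings in the complex/complex case}\label{sec:galois}

Finally, let $\cC$ be a real TY category with $\End(\one)=\CC$. By \cite[Section 4]{PSS}, either $\cC$ is split complex, or $m$ is \emph{Galois nontrivial}. The latter means that the unitors identify $z\ot1_m$ and $1_m\ot z$ with conjugate elements of $\End(m)=\CC$, for each $z\in\End(\one)$. For completeness we repeat the argument of \cite[Section 8]{GJS}; see also \cite[Section 2.1]{HXZ}.

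\begin{proposition}
If $m$ is Galois nontrivial, then $\cC$ has no braiding.
\end{proposition}

\begin{proof}
Regard $c_{\one,m}$ as an element $\gamma$ of $\End(m)=\CC$. Naturality with respect to $i\in\End(\one)$ gives $\gamma i=-i\gamma$. So $\gamma=0$, which is not invertible.
\end{proof}

\end{document}
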